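# Diffusion across invariant circles for a version of the Vlasov equation

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the Vlasov equation on the circle, with a time-periodic potential $V$ and a repulsive interaction $W$. U. Bessi has shown that any initial distribution can be given an initial speed which makes it visit a prescribed sequence of Mather sets, provided these lie in one Birkhoff region of instability. We show that, generically, this proviso can be dropped. If $V$ is analytic, there are two cases. Either $V$ is a travelling wave, and every solution has bounded energy; or, for generic $W$ and every positive multiple of it, all the Mather sets can be visited in any order. The second conclusion also holds for generic couples $(V,W)$ of class $C^k$, $2\le k\le\infty$.

## Introduction

Let $S^1=\mathbb R/\mathbb Z$ and $I=[0,1)$. We label a continuum of particles by $z\in I$, and we call $\sigma_tz\in\mathbb R$ the lifted position of particle $z$ at time $t$. The equation we study is
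$$\ddot\sigma_tz=-V'(t,\sigma_tz)-\int_IW'(\sigma_tz-\sigma_t\bar z)\,d\bar z,\qquad\sigma_0=M,\quad\dot\sigma_0=N,\tag{ODE}$$
with $M,N\in L^2(I)$. Our standing hypotheses are those of [7]:

- $V\in C^2(S^1\times S^1)$.
- $W\in\mathcal W^2$. Here $\mathcal W^k$ is the set of the even $W\in C^k(S^1)$ with $W(0)=0$, $W''(0)<0$ and $W<0$ away from $0$. With the $C^k$ topology, it is a Baire space.

**Definitions.** A single particle has Lagrangian $L=\frac12\dot q^2-V(t,q)$. For $c\in\mathbb R$ we set
$$\ell_c(q)=L(t,q,\dot q)-c\dot q+\alpha(c).$$
The constant $\alpha(c)$ is chosen so that the least mean value of $\ell_c$, among the invariant probability measures of $L$, is zero. The Mather set $\mathcal M(c)$ consists of the orbits lying in the closure of the union of the supports of the minimizing measures. It is contained in the set $\mathcal G(c)$ of the curves $q\colon\mathbb R\to S^1$ which minimize $\int\ell_c$, with fixed endpoints, on every compact interval.

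The class $c$ has *no invariant circle* if $\{q(t_0):q\in\mathcal G(c)\}\ne S^1$ for some $t_0$. An interval of such classes is a *Birkhoff region*.

Gangbo and Tudorascu [10] developed weak KAM theory for (ODE). Building on their work and on [3], Bessi proved the following ([7], theorem 2). If $\{c_i\}$ lies in a Birkhoff region and $M$ is monotone with $M(1-)\le M(0)+1$, then for some $N$ the solution passes near each $\mathcal M(c_i)$ in turn, within prescribed time intervals.

These are itineraries that a single particle can already follow. When $V$ is smooth, there are KAM circles with arbitrarily large $|c|$ (see [12]), so Birkhoff regions are bounded, and so is the speed of each orbit of $L$. We shall see that the Vlasov equation can cross these circles. The particles gather in two clusters, which travel together most of the time. Now and then one cluster gains a full turn on the other, and during the turn the class $c$ can change.

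**Definition.** Set $U=-W$, $m_1=\frac13$, $m_2=\frac23$ and $\mathbb T^2=S^1\times S^1$. The action of a curve $\gamma=(x,y)$ in $\mathbb T^2$ is
$$A_c^{[s,t]}(\gamma)=\int_s^t[m_1\ell_c(x)+m_2\ell_c(y)+m_1m_2U(x-y)].$$
A *penalty* is a bounded function $P$ on $C(\mathbb R,\mathbb T^2)$ which depends, continuously, only on the restriction of $\gamma$ to some compact interval. A curve $\gamma$ is *$(c,P)$-minimal* if
$$A_c^{[s,t]}(\gamma)+P(\gamma)\le A_c^{[s,t]}(\tilde\gamma)+P(\tilde\gamma)$$
whenever $\tilde\gamma=\gamma$ outside a compact interval $[s,t]$. The class $c$ is *passable* if there are a penalty $P$, a time $t_0$ and $\theta\in S^1$ such that, for every $(c,P)$-minimal $\gamma$:

- $P$ is constant in a neighbourhood of $\gamma$;
- $x(t_0)\ne\theta$ and $y(t_0)\neq\theta$.

We measure the distance from a Mather set by
$$d_c(\sigma,t)=\inf_{q\in\mathcal M(c)}\ \operatorname*{ess\,sup}_{z\in I}\big[|\sigma_tz-q(t)|_{S^1}+|\dot\sigma_tz-\dot q(t)|\big],$$
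where $|\cdot|_{S^1}$ is the distance from $\mathbb Z$.

**Theorem 1.** *Let $J\subset\mathbb R$ be an interval of passable classes. There are numbers $T(c,c')\ge1$ and $T_\epsilon(c)$, defined for $c,c'\in J$ and $\epsilon>0$, with the following property. Let $M\in L^2(I)$, let $\{c_i\}\subset J$, and let $0\le t_0'<t_0''<t_1'<\dots$ satisfy*
$$t_{i+1}'-t_i''\ge T(c_i,c_{i+1}).$$
*Then there is $N\in L^\infty(I)$ such that the solution of (ODE) satisfies*
$$\frac1{|K|}\int_Kd_{c_i}(\sigma,t)\,dt\le\epsilon\tag{1}$$
*for all $i$, all $\epsilon>0$ and all bounded intervals $K\subset[t_i',t_i'']$ with $|K|\ge T_\epsilon(c_i)$. The sequence may be finite, with the last $t_i''$ equal to $+\infty$.*

A class with no invariant circle is passable (lemma 1.4). Thus theorem 1 contains formula (1) of [7], with the uniform norm in place of the $L^2$ norm. For an eventually constant sequence, [7] also has a statement on the $\omega$-limit; in that case we only assert the convergence in mean given by (1).

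We call $V$ a *travelling wave* if $V(t,x)=V_0(x-\omega t)+e(t)$ for some $\omega\in\mathbb R$. Our main result is the following dichotomy.

**Theorem 2.** *Let $V$ be real analytic and let $2\le k\le\infty$.*

*1) Suppose that $V$ is not a travelling wave. Then there is a residual set $\mathcal R\subset\mathcal W^k$, invariant under multiplication by positive constants, such that for $W\in\mathcal R$ every class is passable. Hence the conclusion of theorem 1 holds with $J=\mathbb R$.*

*2) If $V$ is a travelling wave, that conclusion with $J=\mathbb R$ is false for every $W$.*

**Corollary 3.** *Let $2\le k\le\infty$. The conclusion of theorem 1 holds with $J=\mathbb R$ for a residual set of couples $(V,W)\in C^k(S^1\times S^1)\times\mathcal W^k$. For a given bounded $J$, it holds on an open and dense set.*

There is no smallness condition on $V$, and the interaction can be arbitrarily weak. For instance, let $V=a\cos2\pi x+b\cos2\pi(x-t)$ with $ab\ne0$, and let $W\in\mathcal R$. Taking $c_i=i$, we see that every initial distribution has a bounded initial speed for which the kinetic energy is unbounded.

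The two clusters follow Arnold's mechanism [1], in the variational form originating in [15] and [6]. The idea of obtaining genericity for all invariant circles at once, from the Hölder dependence of a barrier on the circle, is due to Cheng and Yan [9]; see also [4]. Our use of concavity is close to [5].

The genericity theorems we know of (for instance [9], [8], [11], [18]) do not apply here, because they allow perturbations depending on all the angles. We may change only an even function of the single variable $x-y$, and by point 2) this is sometimes not enough. The step which overcomes this is proposition 3.5. There we regard $W$ as the input of an analytic control system, in the spirit of Sussmann's universal inputs [17].

Section 1 collects preliminary facts. Theorem 1 is proven in section 2; theorem 2 and its corollary in section 3.

## §1. Notation and preliminaries

Curves are of class $H^1_{loc}$. Unless we say otherwise, $C$ denotes constants depending only on $c$, $V$ and $W$. The hypotheses on $W$ give
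$$|x|_{S^1}^2\le CU(x),\qquad|U'(x)|^2\le CU(x).\tag{1.1}$$
For $\gamma=(x,y)$, we regard $r=x-y$ as a continuous real function, defined up to an integer. The Euler-Lagrange equations of $A_c$ are
$$\ddot x=-V'(t,x)+m_2U'(r),\qquad\ddot y=-V'(t,y)-m_1U'(r).\tag{1.2}$$

We shall often use two elementary facts.

- To *move an endpoint* of a curve by $h$, $|h|\le 1$, means to add to it a function which equals $h$ at that endpoint and decreases linearly to $0$ in unit time. If the kinetic energy on that unit interval is bounded, the action changes by $O(|h|)$.
- Suppose $r$ obeys a given Hölder bound on an interval of length at least $1$. Then, by (1.1), $\sup|r|_{S^1}$ is small as soon as $\int U(r)$ is small.

The next proposition is classical Aubry-Mather theory; see [2], [3], [13], [14], [15] and [16].

**Proposition 1.1.** *1) Every curve satisfies $\int_s^t\ell_c\ge-C$. If $t-s\ge1$, any two points of $S^1$ are joined by a curve with $\int_s^t\ell_c\le C$.*

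*2) The function $\alpha$ is convex, superlinear and $C^1$. The orbits of $\mathcal G(c)$ have rotation number $\alpha'(c)$.*

*3) If $\alpha'(c)=p/\tau$ in lowest terms, then $\mathcal M(c)$ consists of the minimizers of $\int_0^\tau L$ among the curves whose lifts satisfy $q(t+\tau)=q(t)+p$. For them, $\int_0^\tau\ell_c=0$.*

*4) Call $c$* circular *if $\alpha'(c)$ is irrational and the orbits of $\mathcal G(c)$ cover $S^1$ at all times, or if $\alpha'(c)$ is rational and those of $\mathcal M(c)$ do. In this case these orbits are the solutions of an equation $\dot q=u_c(t,q)$ on $S^1\times S^1$, and there is $S_c\in C^1(S^1\times S^1)$ such that, along any curve,*
$$\ell_c(q)=\tfrac12|\dot q-u_c(t,q)|^2+\tfrac d{dt}S_c(t,q).\tag{1.3}$$
*The functions $u_c$ are equi-Lipschitz for bounded $c$, satisfy $\int_{S^1}u_c(t,x)\,dx=c$, and increase with $c$.*

**Lemma 1.2.** *Given $c$, $C_0$ and $\epsilon>0$, there is $T$ with the following property. Let $x$ be a $C^2$ curve on an interval $K$ with $|K|\ge T$, such that $\sup|\dot x|$, $\int_K\ell_c(x)$ and $\int_K|\ddot x+V'(t,x)|^2$ are at most $C_0$. Then the mean over $K$ of*
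$$\inf_{q\in\mathcal M(c)}\big[|x(t)-q(t)|_{S^1}+|\dot x(t)-\dot q(t)|\big]$$
*is at most $\epsilon$.*

**Proof.** Take a sequence of counterexamples with $|K|\to\infty$, and a weak limit of the time averages of $(t,x,\dot x)$. The limit is invariant for $L$, because the mean of $|\ddot x+V'|$ tends to $0$. It is minimizing, because it gives $\ell_c$ a nonpositive integral. The expression in the statement is a continuous function of $(t,x,\dot x)$ which vanishes on its support, a contradiction. ∎

**Lemma 1.3.** *Let $A_c^{[s,t]}(\gamma)\le C_0$. The following hold, with $C$ depending also on $C_0$.*

*1) We have $\int_s^tU(r)\le C$. The integrals of $\ell_c(x)$ and $\ell_c(y)$ on any subinterval, and of $|\dot\gamma|^2$ on any unit subinterval, are at most $C$.*

*2) If $[a,b]\subset[s,t]$ and $b-a\ge2$, there is $\tilde\gamma$ on $[a,b]$, with the same endpoints as $\gamma$, such that*
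$$A_c^{[a,b]}(\tilde\gamma)\le A_c^{[a,b]}(\gamma)-m_1m_2\int_a^bU(r)+C\big(|r(a)|_{S^1}+|r(b)|_{S^1}\big).$$
*If $r(a)$ and $r(b)$ are within $\frac14$ of the same integer, then $\tilde r$ and $r$ have the same increment.*

**Proof.** Point 1) follows from $U\ge0$ and the lower bound in point 1) of proposition 1.1. For point 2), let $q$ be the one of $x,y$ with the smaller $\int_a^b\ell_c$, and move the endpoints of $(q,q)$ by the least possible amount. ∎

**Lemma 1.4.** *A class with no invariant circle is passable.*

**Proof.** Take $P=0$ and let $\gamma$ be $(c,0)$-minimal. Comparing with curves that lie on the diagonal except near the ends, we get $A_c^{[s,t]}(\gamma)\le C$ on all long intervals. By lemma 1.3, $\int_{\mathbb R}U(r)<\infty$, so $|r|_{S^1}\to0$ at $\pm\infty$. Point 2) of that lemma, with $a\to-\infty$ and $b\to+\infty$, now gives $\int_{\mathbb R}U(r)=0$. Thus $x=y\in\mathcal G(c)$, and the hypothesis provides $t_0$ and $\theta$. ∎

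## §2. Proof of theorem 1

We begin with a small change of class.

**Lemma 2.1.** *Let $c$ be passable, with data $P,t_0,\theta$. There are $\delta>0$, $T\in\mathbb N$ and $\chi\in C^\infty(S^1)$ such that $|t_0|<T$, $P$ depends only on $\gamma|_{[-T,T]}$, and the following holds. For $a,b\in[c-\delta,c+\delta]$, set*
$$Q(\gamma)=P(\gamma)-(b-a)\big[m_1\chi(x(t_0))+m_2\chi(y(t_0))\big].$$
*Suppose that $\gamma$ minimizes*
$$A_a^{[-T,t_0]}+A_b^{[t_0,T]}+Q\tag{2.1}$$
*with fixed endpoints, up to an error $\delta$. Then $P$ is constant on the curves which are uniformly $2\delta$-close to $\gamma$, and $\chi'=1$ within $2\delta$ of $x(t_0)$ and of $y(t_0)$.*

*Moreover, passability is an open condition on $(c,V,W)$.*

**Proof.** Let $\gamma_n$ minimize, up to errors tending to $0$, functionals (2.1) in which $T_n\to\infty$, $a_n,b_n\to c$, $\chi$ is fixed, and the potentials converge uniformly to $V,W$. Since $Q$ is bounded, comparison with a segment bounds the kinetic energy of $\gamma_n$ on unit intervals. A subsequence thus converges to some $\gamma$, locally uniformly and weakly in $H^1_{loc}$. A competitor for $\gamma$ gives a competitor for $\gamma_n$ once its endpoints are moved by $o(1)$. The action is lower semicontinuous and $P$ is continuous, so $\gamma$ is $(c,P)$-minimal.

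In particular, the $(c,P)$-minimal curves form a compact set, and their positions at $t_0$ avoid a closed arc around $\theta$. We take $\chi$ with $\chi'=1$ outside this arc. If the first assertion failed for $\delta=1/n$ and $T=n$, the limit curve $\gamma$ would contradict the definition of passable class. The same argument shows that $P,t_0,\theta$ work for all nearby $(c,V,W)$. ∎

**Definitions.**

• **The blocks.** Let $c\ne c'$ be in $J$. By compactness, we can go from $c$ to $c'$ in finitely many steps $(a,b)$, each covered by lemma 2.1. To each step we attach a *block*. It consists of a *waiting interval* of integer length at least $4$, to be fixed in lemma 2.4, followed by a *gate*, which is an integer translate of $[-T,T]$. We let $T(c,c')$ be $1$ plus the total length of the blocks, and $T(c,c)=1$.

Given the data of theorem 1, we place the blocks of $(c_i,c_{i+1})$ consecutively in $[t_i'',t_{i+1}']$. We let $c(t)$ be the step function which starts at $c_0$ and jumps from $a$ to $b$ at the translate of $t_0$ in each gate. Thus $c(t)=c_i$ on $[t_i',t_i'']$. An interval is *free* if its interior meets no gate; in particular, $[0,1]$ is free.

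• **The functional.** Fix a horizon $T_*\geq 1$ outside the blocks. For $\gamma$ defined on $[0,T_*]$, we set
$$\mathcal J(\gamma)=\int_0^{T_*}[m_1\ell_{c(t)}(x)+m_2\ell_{c(t)}(y)+m_1m_2U(x-y)]\,dt+\sum Q(\gamma),$$
with one translated term $Q$ for each gate in $[0,T_*]$.

Let $I_1=[0,m_1)$ and $I_2=[m_1,1)$, and let $\nu_j$ be the normalized law of $M$ mod $1$ on $I_j$. We consider probability measures $\eta_j$ on $C([0,T_*],S^1)$ with initial marginal $\nu_j$, and we set
$$\mathcal F(\eta_1,\eta_2)=\iint\mathcal J\,d\eta_1d\eta_2+\sum_{j=1}^2\frac{m_j^2}2\iint\Big[\int_0^{T_*}U(x-\bar x)\,dt\Big]d\eta_j(x)\,d\eta_j(\bar x).$$

• **The functional of one particle.** We set
$$\eta=m_1\eta_1+m_2\eta_2,\qquad\Psi(t,\xi)=\int U(\xi-\bar x(t))\,d\eta(\bar x),$$
$$\Phi_1(x)=\int\mathcal J(x,y)\,d\eta_2(y)+m_1^2\int\Big[\int_0^{T_*}U(x-\bar x)\,dt\Big]d\eta_1(\bar x),$$
and we define $\Phi_2$ symmetrically. Up to a constant and the terms $Q$, $\Phi_j(x)$ equals $m_j\int[\ell_{c(t)}(x)+\Psi(t,x)]\,dt$.

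**Lemma 2.2.** *$\mathcal F$ has a minimizer $(\eta_1,\eta_2)$. For it, the following hold.*

*1) Each $x\in\operatorname{supp}\eta_j$ minimizes $\Phi_j$ among the curves starting at $x(0)$.*

*2) On a free interval of length at least $1$ and class $c$, such a curve satisfies $|\dot x|\le C$ and*
$$\ddot x=-V'(t,x)+\Psi'(t,x).\tag{2.2}$$

*3) If $x,\bar x\in\operatorname{supp}\eta_j$, $h\in\mathbb R$ and $\bar x(0)=x(0)+h$ mod $1$, then*
$$h\,(\dot{\bar x}(0)-\dot x(0))\ge-Ch^2.\tag{2.3}$$

**Proof.** The functional $\mathcal F$ is the $\eta$-mean of $\frac12\int|\dot x-c(t)|^2$, plus bounded and weakly continuous terms. Its sublevels are thus tight and closed, and a minimizer exists.

Let $\varphi(\xi)$ be the minimum of $\Phi_j$ among the curves starting at $\xi$. Moving the initial point, we see that $\varphi$ is Lipschitz. If $\tilde\eta_j$ is admissible, differentiating $\mathcal F$ along the segment from $\eta_j$ to $\tilde\eta_j$ gives $\int\Phi_j\,d\eta_j\le\int\Phi_j\,d\tilde\eta_j$. The right side can be made arbitrarily close to $\int\varphi\,d\nu_j$: divide $S^1$ into short arcs, take a minimizer starting in each arc, and move its initial point over the arc. Hence $\Phi_j(x)=\varphi(x(0))$ almost everywhere. By lower semicontinuity this holds on the whole support, which is point 1).

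Equation (2.2) is the Euler-Lagrange equation of $\Phi_j$. Comparison with a segment bounds the kinetic energy on unit intervals, and $\ddot x$ is bounded by (2.2). This gives point 2).

For point 3), let $\zeta=(1-t)_+$. By point 1), a Taylor expansion and (2.2),
$$0\le\Phi_j(x+h\zeta)-\Phi_j(x)+\Phi_j(\bar x-h\zeta)-\Phi_j(\bar x)\le m_jh(\dot{\bar x}(0)-\dot x(0))+Ch^2.\qquad∎$$

The next lemma says that, after a long free interval, each of the two groups has shrunk to a cluster, and the two clusters almost minimize $\mathcal J$. Its constants do not depend on $M$, on $T_*$, or on the gates.

**Lemma 2.3.** *Let $[t_1,t_2]\subset[0,T_*]$ be a free interval of class $c$ and length $R\ge4$.*

*1) For all $x\in\operatorname{supp}\eta$, we have $\int_{t_1}^{t_2}[\ell_c(x)+\Psi(t,x)]\,dt\le C$.*

*2) For all $x\in\operatorname{supp}\eta_j$, we have $\int\big[\int_{t_2}^{T_*}U(x-\bar x)\,dt\big]d\eta_j(\bar x)\le CR^{-1/2}$.*

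*3) There is $\gamma\in\operatorname{supp}\eta_1\times\operatorname{supp}\eta_2$ such that no change of $\gamma$ after $t_2$ lowers $\mathcal J$ by more than $CR^{-1/2}$.*

**Proof. Step 1.** The contribution of $[t_1,t_2]$ to $\mathcal F$ is the $\eta$-mean of $\int_{t_1}^{t_2}[\ell_c+\frac12\Psi]$. It is at most $C$. Indeed, we can make all the curves follow on $[t_1+1,t_2-1]$ a single curve with $\int\ell_c\le C$, leaving them unchanged outside $[t_1,t_2]$.

Since $\int\ell_c\ge-C$, the $\eta$-mean of $\int_{t_1}^{t_2}[\ell_c+\Psi]$ is bounded too, so some curve $\bar x$ satisfies the bound of point 1). Any $x$ in the support can be changed on $[t_1,t_2]$ so as to follow $\bar x$ on $[t_1+1,t_2-1]$. Point 1) now follows from the minimality of $x$.

By point 1) and (1.1), for every $x\in\operatorname{supp}\eta$, each of the intervals $[t_1,t_1+\frac R2]$ and $[t_1+\frac R2,t_2-1]$ contains a time $s$ such that
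$$\int|x(s)-\bar x(s)|_{S^1}\,d\eta(\bar x)\le CR^{-1/2}.\tag{2.4}$$

**Step 2.** For $s\in[t_1,t_2-1]$, let $\mathcal J^s,\mathcal F^s,\Phi_j^s$ be the parts of the functionals which come from $[s,T_*]$. Let $g^s\colon\mathbb T^2\to\mathbb R$ be the minimum of $\mathcal J^s$ as a function of the initial point. Since $[s,s+1]$ is free, moving the initial point shows that $g^s$ is $C$-Lipschitz.

The defect $D^s(\gamma)=\mathcal J^s(\gamma)-g^s(\gamma(s))$ is nonnegative, and it is nonincreasing in $s$ by the definition of $g^s$. The same is then true of
$$\Sigma^s=\iint D^s\,d\eta_1d\eta_2+\sum_j\frac{m_j^2}2\iint\Big[\int_s^{T_*}U(x-\bar x)\,dt\Big]d\eta_j\,d\eta_j=\mathcal F^s-\iint g^s(\gamma(s))\,d\eta_1d\eta_2.$$

Take any $x\in\operatorname{supp}\eta$ and a time $s\le t_1+\frac R2$ satisfying (2.4). Set $\xi=x(s)$, and let $(x_*,y_*)$ realize $g^s(\xi,\xi)$. After time $s$, replace each curve of $\eta_1$ by $x_*$ and each curve of $\eta_2$ by $y_*$, moving the initial points as needed. By minimality and (2.4), $\mathcal F^s\le g^s(\xi,\xi)+CR^{-1/2}$. Using (2.4) again and monotonicity, we get
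$$\Sigma^{s'}\le CR^{-1/2}\qquad\text{for all }s'\in[t_1+\tfrac R2,t_2-1].\tag{2.5}$$
This implies point 3).

**Step 3.** Let $x\in\operatorname{supp}\eta_1$, and take $s\ge t_1+\frac R2$ satisfying (2.4). After time $s$ we can replace $x$ by any $\bar x\in\operatorname{supp}\eta_1$, with its initial point moved. Hence
$$\Phi_1^s(x)\le\Phi_1^s(\bar x)+C|x(s)-\bar x(s)|_{S^1}.$$
Integrating in $\bar x$ and using (2.5), we get $\Phi_1^s(x)\le\iint g^s\,d\eta_1d\eta_2+CR^{-1/2}$. On the other hand, $D^s\ge0$ and (2.4) give
$$\Phi_1^s(x)\ge\iint g^s\,d\eta_1d\eta_2-CR^{-1/2}+m_1^2\int\Big[\int_s^{T_*}U(x-\bar x)\,dt\Big]d\eta_1(\bar x).$$
This proves point 2) for $j=1$; the case $j=2$ is symmetric. ∎

By point 2), for any $x,\tilde x\in\operatorname{supp}\eta_j$ there is $\bar x\in\operatorname{supp}\eta_j$ such that
$$\int_{t_2}^{T_*}[U(x-\bar x)+U(\tilde x-\bar x)]\,dt\le CR^{-1/2}.\tag{2.6}$$

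**Lemma 2.4.** *Suppose that each waiting interval is long enough, in terms of its own step only. Then every $x\in\operatorname{supp}\eta$ solves (2.2) on $[0,T_*]$.*

**Proof.** Let $K$ be a gate, with $\delta$ as in lemma 2.1. Comparison with a segment bounds $\int_K|\dot x|^2$, for $x\in\operatorname{supp}\eta$, by a constant depending only on the step. We apply lemma 2.3 to the waiting interval before $K$, and we take it so long that two things happen:

- by (2.6), any two curves of $\operatorname{supp}\eta_j$ are $\delta$-close on $K$;
- the curve $\gamma$ of point 3) minimizes (2.1) on $K$ up to an error $\delta$.

Let $x\in\operatorname{supp}\eta_1$ and $\psi\in C_c^\infty(0,T_*)$. By lemma 2.1, for $h$ small and all $y\in\operatorname{supp}\eta_2$,
$$Q(x+h\psi,y)-Q(x,y)=-m_1h(b-a)\psi(t_0),$$
where $t_0$ now denotes the jump time in $K$. The sum of these terms over the gates cancels the variation of $-m_1\int c(t)\dot x$. Thus $x$ is a critical point of $\int[L+\Psi]$, i.e. it solves (2.2). The same argument applies to $\eta_2$. ∎

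We define $d_c(\eta,t)$ like $d_c(\sigma,t)$, taking the supremum over $x\in\operatorname{supp}\eta$.

**Lemma 2.5.** *There is $T_\epsilon(c)$ such that the mean of $d_c(\eta,t)$ is at most $\epsilon$ on every free interval $K\subset[0,T_*]$ of class $c$ with $|K|\ge T_\epsilon(c)$.*

**Proof.** Here $o(1)$ refers to $|K|\to\infty$, uniformly in all the data but $c$. We apply (2.6) to the initial part of $K$ of length $|K|^{1/2}$. Since speeds are bounded on $K$, each $\operatorname{supp}\eta_j$ has diameter $o(1)$ on the rest of $K$.

Fix $x_0\in\operatorname{supp}\eta_1$. By point 1) of lemma 2.3, some $y_0\in\operatorname{supp}\eta_2$ satisfies $\int_KU(x_0-y_0)\le C$. Hence
$$e(t)=\sup_{x\in\operatorname{supp}\eta}|x(t)-x_0(t)|_{S^1}$$
has mean $o(1)$ on $K$. Speeds and accelerations are bounded, so for small $h>0$ we have
$$|\dot x(t)-\dot x_0(t)|\le\frac{e(t)+e(t+h)}h+Ch.$$
Thus $\sup_x|\dot x-\dot x_0|$ has mean $o(1)$ too. Finally, $|\Psi'|^2\le C\Psi$ by (1.1), so lemma 1.2 applies to $x_0$. ∎

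**Proof of theorem 1.** We let $T_*\to\infty$, prolonging the curves with constant speed after $T_*$. By lemmas 2.2 and 2.4, the supports lie in a fixed compact subset of $C^1([0,\infty),S^1)$. Along a subsequence the measures converge, and we call the limits $\eta_j$ again.

Each curve of a limit support is a limit of curves of the approximating supports. Therefore (2.2) holds on $[0,\infty)$, (2.3) still holds, and the estimate of lemma 2.5 passes to the limit by Fatou's lemma.

It remains to label the curves by $z\in I$. Let $f_j$ be the law of $(x(0),\dot x(0))$ under $\eta_j$. By (2.3), the set
$$\{(\xi,v+C\xi)\in\mathbb R^2:(\xi\bmod1,v)\in\operatorname{supp}f_j\}$$
is monotone. Hence the fibre of $\operatorname{supp}f_j$ over $\xi$ has at most one point, except for countably many $\xi$.

For $z\in I_j$ with $Mz$ not exceptional, we let $Nz$ be that point. If $\xi$ is exceptional and $\{z\in I_j:Mz=\xi\bmod1\}$ has positive measure, we choose $N$ on this set so that its law is the conditional law of $f_j$ at $\xi$. This is possible because Lebesgue measure has no atoms.

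Now $N$ is bounded, and $(M\bmod1,N)$ has law $f_j$ on $I_j$. Let $t\mapsto\sigma_tz$ solve (2.2) with initial data $(Mz,Nz)$. By uniqueness, these curves mod $1$ have law $\eta$, so (2.2) is (ODE). Formula (1) follows from lemma 2.5. ∎

## §3. Beyond the regions of instability

From now on, until the proof of the corollary, $V$ is analytic. We call a class $c$ *discrete* if $\alpha'(c)$ is rational and $\mathcal M(c)$ is finite.

**Lemma 3.1.** *Every class has no invariant circle, or is circular, or is discrete.*

**Proof.** If $\alpha'(c)$ is irrational, one of the first two cases holds by definition. Let $\alpha'(c)=p/\tau$, and let $h(\xi)$ be the least action of $L$ from $(0,\xi)$ to $(\tau,\xi+p)$. The minimum points of $h$ are the points $q(0)$ with $q\in\mathcal M(c)$.

Such a $q$ minimizes on an interval larger than $[0,\tau]$. Hence it is the only minimizer on $[0,\tau]$ with its endpoints, and it has no conjugate points there. By the implicit function theorem, $h$ is analytic near each minimum point. The accumulation points of the set of minima thus form an open and closed subset of $S^1$, so the set of minima is finite or all of $S^1$. ∎

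By lemma 1.4, only circular and discrete classes are left. If $c$ is circular, we set $\tau=1$ and $\Xi=S^1$. If $c$ is discrete, $\tau$ is the denominator of $\alpha'(c)$ and $\Xi=\{q(0):q\in\mathcal M(c)\}$.

**Lemma 3.2.** *Let $\epsilon>0$, and let $n\in\tau\mathbb N$ be large enough.*

*1) If $c$ is circular, any two points of $S^1$ are joined on $[0,n]$ by a curve with $\int\frac12|\dot q-u_c|^2<\epsilon$.*

*2) In both cases, each $\xi\in\Xi$ is the base point of a loop on $[0,n]$ with $\int\ell_c<\epsilon$.*

**Proof.** Let $f$ be the lifted time-one map of $\dot q=u_c$, and set
$$G(\xi)=\lim_{n\to\infty}\frac1n\sum_{i<n}[f^i(\xi)-f^i(0)].$$
This limit exists, is continuous and nondecreasing, and satisfies $G(\xi+1)=G(\xi)+1$. If all the orbits are periodic, this is clear. If the rotation number is irrational, unique ergodicity shows that $G$ is the distribution function of the invariant measure, which has no atoms.

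Given $\xi\le\bar\xi\le\xi+1$ and $l\in\mathbb N$, choose $\xi=\xi_0\le\dots\le\xi_l=\bar\xi$ with $G(\xi_{i+1})-G(\xi_i)\le1/l$. The orbits of $\xi_i$ and $\xi_{i+1}$ are $2/l$-close at infinitely many integer times. At such a time we can pass from the first to the second, in unit time, at a cost $C/l^2$. Thus we reach the orbit of $\bar\xi$ from $\xi$ in finite time, at a cost $C/l<\epsilon$.

The possibility of doing so by time $n$ is an open condition on $(\xi,\bar\xi)$, and it persists for larger $n$. By compactness, one $n$ works for all couples, which proves point 1). Point 2) follows from this and (1.3) if $c$ is circular, and from point 3) of proposition 1.1 if $c$ is discrete. ∎

**Definition.** For $\xi^\pm\in\Xi$, let $B_c(\xi^-,\xi^+;U)$ be the infimum of $A_c^{[s,t]}(\gamma)$ over all $s<t$ in $\tau\mathbb Z$ and all curves such that
$$\gamma(s)=(\xi^-,\xi^-),\qquad\gamma(t)=(\xi^+,\xi^+),\qquad r(t)-r(s)=1.$$
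It is bounded uniformly in $\xi^\pm$. A *turn* of class $c$, from $\xi^-$ to $\xi^+$, is a solution $\gamma$ of (1.2) on $\mathbb R$ with $r(-\infty)=0$ and $r(+\infty)=1$, such that
$$y(s_n)\to\xi^-,\qquad y(t_n)\to\xi^+,\qquad A_c^{[s_n,t_n]}(\gamma)\to B_c(\xi^-,\xi^+;U)$$
for some $s_n\to-\infty$ and $t_n\to+\infty$ in $\tau\mathbb Z$.

**Proposition 3.3.** *A circular or discrete class with at most countably many turns is passable.*

**Proof.** We write $B$ for $B_c(\xi^-,\xi^+;U)$. Given $T\geq 1$, we set
$$\Delta(\gamma)=\min_{n\in\mathbb Z}\max\big(|r(-T)-n|,\ |r(T)-n-1|\big).$$

**Step 1.** For each $d\in(0,\frac14)$ there is $T$ with the following property. For all $\xi^\pm$ and $\epsilon>0$, and all $s,t\in\tau\mathbb Z$ with $-s$ and $t$ large enough, there is a curve on $[s,t]$, admissible for $B$, with $A_c\le B+\epsilon$ and $\Delta\le d$.

To see this, let $\delta\in(0,\frac14)$; we may suppose $\epsilon\le\delta$. Take an admissible curve on some $[a,b]$ with action at most $B+\epsilon/2$ and $r(a)=0$. By lemma 3.2, we can suppose that it lies on the diagonal during the first two and the last two units of time.

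Let $a'$ be the last time at which $r=\delta$, and $b'$ the first later time at which $r=1-\delta$. By lemma 1.3 and (1.1), $b'-a'\le C\delta^{-2}$. Point 2) of lemma 1.3, applied on $[a,a']$ and $[b',b]$, yields another admissible curve. Its action is at least $B$, so
$$\int_{[a,a']\cup[b',b]}U(r)\le C\delta.$$
We fix $\delta$ so small that this forces $|r|\le d$ on $[a,a']$ and $|r-1|\le d$ on $[b',b]$. We translate time by a multiple of $\tau$ so that $a'\in[0,\tau]$, and we take $T=C\delta^{-2}+\tau$. Adding diagonal loops at both ends, by lemma 3.2, gives the required curve.

**Step 2.** Let $d$ be small and let $T$ be as in step 1. By hypothesis, there is $d_0\in(d,2d)$ which is not the value of $\Delta$ on any turn. We define
$$P=H\min\big(1,(\Delta-d_0)_+/d\big),$$
with $H$ large. Let $\gamma$ be $(c,P)$-minimal.

On a long interval $[s,t]\supset[-T-2,T+2]$, we compare $\gamma$ with a curve which lies on the diagonal on $[s+1,0]\cup[1,t-1]$, and whose $r$ increases by $1$ on $[0,1]$. Such a curve has $P=0$, and by proposition 1.1 we get
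$$A_c^{[s,t]}(\gamma)+P(\gamma)\le C_0,$$
with $C_0$ independent of $d$, $T$ and $H$. For $H$ large this gives $P(\gamma)<H$, hence $\Delta(\gamma)<3d$. Lemma 1.3 applies, and $|r|_{S^1}\to0$ at $\pm\infty$.

Changes of $\gamma$ outside $[-T,T]$ do not affect $P$. Hence point 2) of lemma 1.3 gives $\int_{|t|\ge T}U(r)\le Cd$. For $d$ small, this implies $|r|_{S^1}\le\frac14$ when $|t|\ge T$. Since $\Delta(\gamma)<3d$, we can normalize $r$ so that $r(-\infty)=0$ and $r(+\infty)=1$.

**Step 3.** There are $s_n\to-\infty$ and $t_n\to+\infty$ in $\tau\mathbb Z$ along which $y$ converges to points $\xi^\pm\in\Xi$. If $c$ is circular, this is clear. If $c$ is discrete, we note that $\gamma$ solves (1.2) for $|t|>T$, so lemma 1.2 applies to $y$. Thus $(y,\dot y)$ comes arbitrarily close to an orbit of $\mathcal M(c)$ at arbitrarily large positive and negative times. Since $U'(r)\to0$, it is still close at the nearest multiple of $\tau$.

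Moving the endpoints of $\gamma|_{[s_n,t_n]}$ gives the first inequality below. Comparison with the curves of step 1, which have $P=0$, gives the last:
$$B-o(1)\le A_c^{[s_n,t_n]}(\gamma)\le A_c^{[s_n,t_n]}(\gamma)+P(\gamma)\le B+o(1).$$
Thus $P(\gamma)=0$ and the action tends to $B$. No compactly supported variation of $\gamma$ can lower the action, for it would yield an admissible curve with action below $B$. Hence $\gamma$ solves (1.2), and it is a turn.

Now $\Delta(\gamma)\le d_0$, and equality is excluded by the choice of $d_0$. Thus $P=0$ near $\gamma$. The points $x(0)$ and $y(0)$ range over a countable set, so they miss some $\theta$. ∎

It remains to count the turns. We first show that they can be told apart by the time the two clusters spend at each distance.

**Definitions.** The *occupation measure* $\mu_\gamma$ of a turn is the image of $dt$ under $t\mapsto|r(t)|_{S^1}$, restricted to $(0,\frac12)$. It is finite on compact sets.

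A *symmetry* is a map $(t,x)\mapsto(et+a,\ e'x+vt+b)$, with $e,e'\in\{\pm1\}$, such that
$$V'(et+a,\ e'x+vt+b)=e'V'(t,x)\qquad\text{for all }(t,x).$$
The symmetries form a group. Acting on the graphs of $x$ and $y$, they send solutions of (1.2) to solutions. Two turns are *equivalent* if a symmetry sends one to the other.

**Lemma 3.4.** *If $V$ is not a travelling wave, there are countably many symmetries.*

**Proof.** The translations preserving $V'$ form a closed subgroup $\Gamma$ of $\mathbb R^2$. If $\Gamma$ contained a line, we would have $V'(t,x)=V'(0,x-\omega t)$ or $V'=0$, and $V$ would be a travelling wave. Hence $\Gamma$ is discrete.

Replacing $t$ by $t+1$ in the definition of a symmetry shows that $(0,v)\in\Gamma$. Two symmetries with the same $e,e',v$ differ by an element of $\Gamma$. ∎

**Proposition 3.5.** *Suppose that $U$ is analytic on no interval. Then the occupation measures of pairwise inequivalent turns are linearly independent.*

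**Proof.** Let $\sum_i\beta_i\mu_{\gamma_i}=0$ be a finite sum with all $\beta_i\ne0$. We must show that two of the $\gamma_i$ are equivalent.

**Step 1.** The maps $|r_i|_{S^1}$ are proper over $(0,\frac12)$. By Sard's lemma, there is an open interval $K\subset(0,\frac12)$ of common regular values. Over $K$, each turn has a finite, positive number of monotone branches. We index all the branches by $j$, and we give each the coefficient $\beta_j$ of its turn.

Replacing $\gamma(t)$ by $e'\gamma(et)$, we can suppose that on branch $j$ we have $r=\rho\in K$ and $\dot r>0$. The branch then solves (1.2) for the potential $V_j(t,x)=V(et,e'x)$. We parametrize it by $\rho$, and we describe it by the time $t_j$ and by
$$X_j=m_1x+m_2y,\qquad v_j=\dot X_j,\qquad E_j=\tfrac12\dot r^2.$$
We introduce the analytic functions
$$F_j=V_j'(t_j,X_j+m_2\rho)-V_j'(t_j,X_j-m_1\rho),$$
$$G_j=m_1V_j'(t_j,X_j+m_2\rho)+m_2V_j'(t_j,X_j-m_1\rho).$$
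Equations (1.2) read $\ddot r=U'(r)-F_j$ and $\ddot X_j=-G_j$. Thus the curve $\zeta(\rho)=(\rho,(t_j,X_j,v_j,E_j)_j)$ solves
$$\frac{d\zeta}{d\rho}=Y(\zeta)+U'(\rho)Z,\tag{3.1}$$
where
$$Z=\sum_j\partial_{E_j},\qquad Y=\partial_\rho+\sum_j\big[(2E_j)^{-1/2}Y_j-F_j\partial_{E_j}\big],\qquad Y_j=\partial_{t_j}+v_j\partial_{X_j}-G_j\partial_{v_j}.$$
These vector fields are analytic on the set where all $E_j>0$.

**Step 2.** If an analytic function $f$ vanishes along $\zeta$ over an interval, so do $Zf$ and $Yf$.

Indeed, $Yf+U'Zf=0$ along $\zeta$. Suppose $Zf\ne0$ at some point. Near that point, $\zeta$ solves the analytic equation $\zeta'=Y-(Yf/Zf)Z$. Then $\zeta$ is analytic in $\rho$, and so is $U'=-(Yf/Zf)\circ\zeta$, against the hypothesis.

**Step 3.** Computing the densities on $K$, our linear relation says that $\sum_j\beta_jE_j^{-1/2}$ vanishes along $\zeta$. Applying $Z$ repeatedly, we get
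$$\sum_j\beta_jE_j^{-1/2-n}=0\qquad\text{for all }n\ge0.$$
By Vandermonde's determinant, for each $\rho$ the sum of the $\beta_j$ with $E_j(\rho)=E_1(\rho)$ is zero. The branches of one turn have the same nonzero coefficient, so one of these indices belongs to a different turn from branch $1$.

Thus $K$ is covered by finitely many relatively closed sets $\{E_j=E_1\}$, with $j$ belonging to other turns. One of them has interior. Shrinking $K$ and renumbering, we have $E_1=E_2$ on $K$, where branches $1$ and $2$ belong to different turns. By (3.1), $F_1-F_2$ vanishes along $\zeta$.

**Step 4.** Let $f$ be an analytic function of $\rho$ and $(t_j,X_j,v_j)_{j=1,2}$ only, vanishing along $\zeta$. Since $E_1=E_2$, step 2 shows that
$$\partial_\rho f+(2E_1)^{-1/2}(Y_1+Y_2)f$$
vanishes along $\zeta$. Applying $Z$, we see that $(Y_1+Y_2)f$ vanishes along $\zeta$, and hence so does $\partial_\rho f$.

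By induction, all the partial derivatives $\partial_\rho^n(F_1-F_2)$ vanish along $\zeta$. Fix a point of $\zeta$ and set
$$g(s)=V_1'(t_1,X_1+s)-V_2'(t_2,X_2+s).$$
By analyticity, $g(m_2s)=g(-m_1s)$ for all real $s$. This is where the unequal masses matter: we get $g(s)=g(-s/2)$, so $g$ is constant. Since $g$ has zero mean, $g=0$.

In particular $G_1=G_2$ along $\zeta$. By (3.1), $t_2-t_1=a$ and $v_2-v_1=v$ are constant, and $X_2-X_1=vt_1+b$. The identity $g=0$ becomes
$$V_2'(t+a,x+vt+b)=V_1'(t,x).$$
It holds for all $x$ and for $t$ in an interval, hence everywhere. Undoing the reflections of step 1, we obtain a symmetry which sends an arc of one turn onto an arc of the other. By uniqueness for (1.2), the two turns are equivalent. ∎

We now look at the dependence on $U$, which ranges over the convex cone $-\mathcal W^2$. For $c$ circular, let $b_c(U)$ be the infimum of
$$\int\Big[\frac{m_1}2|\dot x-u_c(t,x)|^2+\frac{m_2}2|\dot y-u_c(t,y)|^2+m_1m_2U(r)\Big]dt\tag{3.2}$$
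over all compact intervals and all curves along which $r$ goes from $0$ to $1$. By (1.3) and point 1) of lemma 3.2,
$$B_c(\xi^-,\xi^+;U)=b_c(U)+S_c(0,\xi^+)-S_c(0,\xi^-).\tag{3.3}$$

**Definition.** The *barriers* are the following functions of $U$: $b_c$ for $c$ circular, and $B_c(\xi^-,\xi^+;\cdot)$ for $c$ discrete and $\xi^\pm\in\Xi$. The turns of $b_c$ are all the turns of class $c$; those of $B_c(\xi^-,\xi^+;\cdot)$ are the ones from $\xi^-$ to $\xi^+$. Each class has finitely many barriers.

We extend each $w\in C_c^\infty(0,\frac12)$ to an even function on $S^1$.

**Lemma 3.6.** *1) Let $\gamma$ be a turn of the barrier $\mathcal B$, for the interaction $U$. If $w\in C_c^\infty(0,\frac12)$ and $U+w\in-\mathcal W^2$, then*
$$\mathcal B(U+w)\le\mathcal B(U)+m_1m_2\int w\,d\mu_\gamma.$$

*2) The barriers can be grouped in countably many families $\{\mathcal B_c\}_{c\in E}$, with $E$ bounded, such that in each family, locally uniformly in $U$ and $\bar U$,*
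$$|\mathcal B_c(U)-\mathcal B_{c'}(\bar U)|\le C\big(|c-c'|^{1/3}+\|U-\bar U\|_{C^2}\big).\tag{3.4}$$

**Proof.** For point 1), move the endpoints of $\gamma|_{[s_n,t_n]}$ to make it admissible, compute its action for $U+w$, and let $n\to\infty$. In the circular case, use (3.3).

We prove point 2). A barrier is an infimum of affine functions of $U$, hence concave. In each family below, the barriers are locally uniformly bounded, and therefore locally equi-Lipschitz in $U$. It remains to study the dependence on $c$.

The discrete classes with a given rotation number form a compact interval, on which $\Xi$ is constant and $\alpha$ is affine. For fixed $\xi^\pm$, the function $B_c$ is then concave in $c$ too, and bounded. Hence it is Lipschitz on compact subintervals of the interior. These subintervals and the two endpoints give countably many families.

Next consider the circular classes with $|c|\le n$. For them, $0\le b_c(U)\le C+\sup U$. By point 4) of proposition 1.1, $u_c-u_{c'}$ has constant sign, is uniformly Lipschitz and has mean $c-c'$. Hence
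$$\sup|u_c-u_{c'}|\le C|c-c'|^{1/2}.$$
Take a curve which realizes $b_c(U)$ up to an error $\delta^2$. Keep only its part between the last time at which $r=\delta$ and the first later time at which $r=1-\delta$. This part lasts at most $C\delta^{-2}$.

At each end add a unit interval on which $\dot y=u_c(t,y)$ and $r$ is affine, so that $r$ goes from $0$ to $1$ overall. This adds at most $C\delta^2$ to (3.2). Using the new curve for the class $c'$, and Cauchy-Schwarz, we get
$$b_{c'}(U)\le b_c(U)+C\big(\delta^2+\delta^{-1}|c-c'|^{1/2}+\delta^{-2}|c-c'|\big).$$
For $|c-c'|$ small, the choice $\delta=|c-c'|^{1/6}$ gives (3.4). Otherwise (3.4) follows from boundedness. ∎

**Proposition 3.7.** *For $U$ in a residual subset of $-\mathcal W^k$, the following holds for every $\kappa>0$. For the interaction $\kappa U$, no barrier has six turns with linearly independent occupation measures.*

**Proof.** Fix a countable set $\mathcal D\subset C_c^\infty(0,\frac12)$ which separates the Radon measures on $(0,\frac12)$. Consider the following data, of which there are countably many: a family $\{\mathcal B_c\}_{c\in E}$ as in lemma 3.6, an integer $l\ge1$, functions $w=(w_1,\dots,w_5)\in\mathcal D^5$, a vector $p\in\mathbb Q^5$, and a rational $\epsilon>0$.

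For such data, let $\mathcal N$ be the set of the $U$ for which there is $(c,\kappa)\in E\times[1/l,l]$ with
$$\mathcal B_c(\kappa(U+\lambda\cdot w))\le\mathcal B_c(\kappa U)+p\cdot\lambda-\epsilon|\lambda|\tag{3.5}$$
for all $\lambda\in\mathbb R^5$ such that $U+\lambda\cdot w\in-\mathcal W^k$.

Suppose the conclusion fails for $U$, with turns $\gamma_0,\dots,\gamma_5$. The five measures $\mu_{\gamma_i}-\mu_{\gamma_0}$ are linearly independent. Hence, for some $w\in\mathcal D^5$, the vectors
$$p_i=\kappa m_1m_2\int w\,d\mu_{\gamma_i}$$
are the vertices of a nondegenerate simplex in $\mathbb R^5$. This simplex contains a ball with rational centre $p$ and rational radius $\epsilon$, so $\min_ip_i\cdot\lambda\le p\cdot\lambda-\epsilon|\lambda|$. By point 1) of lemma 3.6, (3.5) holds. It thus suffices to prove that each $\mathcal N$ is nowhere dense.

Suppose not. Then the closure of $\mathcal N$ contains $U_0+\lambda\cdot w$, for some $U_0$ and all $\lambda$ in a small cube of side $h$. In this cube, take a grid of $n^5$ points with spacing $h/n$. For each grid point $\lambda$, choose $U_\lambda\in\mathcal N$ within $n^{-2}$ of $U_0+\lambda\cdot w$ in the $C^2$ norm, with parameters $(c_\lambda,\kappa_\lambda)$.

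We write (3.5) at $U_\lambda$ with increment $\lambda'-\lambda$, and at $U_{\lambda'}$ with the opposite increment, and we add. The terms in $p$ cancel. By compactness, (3.4) holds uniformly near the segment $\{\kappa U_0:1/l\le\kappa\le l\}$. Hence, for $\lambda\ne\lambda'$,
$$\frac{2\epsilon h}n\le2\epsilon|\lambda-\lambda'|\le C\big(|c_\lambda-c_{\lambda'}|^{1/3}+|\kappa_\lambda-\kappa_{\lambda'}|+n^{-2}\big).$$
For $n$ large, $E\times[1/l,l]$ is covered by $O(n^3\cdot n)$ rectangles, on each of which the right side is less than $2\epsilon h/n$. Each rectangle thus contains the parameters of at most one grid point. We get $n^5=O(n^4)$, a contradiction. ∎

**Proof of theorem 2.** We first recall why the nowhere analytic $U$ are residual. Let $K\subset(0,\frac12)$ be a compact interval with rational endpoints, and let $l\in\mathbb N$. The set of the $U$ which are smooth on $K$, with $|U^{(n)}|\le l^{n+1}n!$ for all $n$, is closed. It has empty interior, since adding a small bump function inside $K$ destroys analyticity there.

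Let $V$ not be a travelling wave. Let $U$ be nowhere analytic and as in proposition 3.7, and consider the interaction $\kappa U$. By propositions 3.5 and 3.7, the turns of each barrier fall into at most five equivalence classes. By lemma 3.4, each circular or discrete class has at most countably many turns, so it is passable by proposition 3.3. The other classes are passable by lemmas 3.1 and 1.4. We let $\mathcal R$ be the set of all the $-\kappa U$ so obtained, and point 1) follows.

If $V=V_0(x-\omega t)+e(t)$, the quantity
$$\frac12\int_I|\dot\sigma_tz-\omega|^2dz+\int_IV_0(\sigma_tz-\omega t)\,dz+\frac12\iint W(\sigma_tz-\sigma_t\bar z)\,dz\,d\bar z$$
is conserved, so $\|\dot\sigma_t\|_{L^2(I)}$ is bounded along each solution.

On the other hand, the orbits of $\mathcal G(c)$ satisfy $|\dot q-c|\le C$, with $C$ independent of $c$. To see this, compare on a unit interval with a segment whose slope is within $1$ of $c$, and use that $\ddot q$ is bounded. Hence (1) cannot hold for $c_i=i$, $\epsilon=1$ and long intervals $[t_i',t_i'']$. This proves point 2). ∎

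**Proof of corollary 3.** Consider the couples $(V,W)$ for which all the classes in $[-n,n]$ are passable. They form an open set, by lemma 2.1 and the compactness of $[-n,n]$. This set is dense by theorem 2, because the trigonometric polynomials which are not travelling waves are dense in $C^k$. We conclude by intersecting over $n$ and applying theorem 1. ∎

**Remark 3.8.** We do not know whether point 1) of theorem 2 holds for every $W\in\mathcal W^k$, nor whether the dichotomy holds for every smooth $V$. Genericity of $W$ enters only in propositions 3.5 and 3.7; analyticity of $V$ enters only in lemma 3.1 and proposition 3.5.
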